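\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KG}{\mathrm{KG}}
\newcommand{\ecd}{\mathrm{ecd}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\alm}[1]{{#1}\textup{-alm}}
\newcommand{\stab}[1]{{#1}\textup{-stab}}

\begin{document}

\title{On the chromatic number of almost stable Kneser hypergraphs and a counterexample to Ziegler's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge rk$, the $r$-uniform Kneser hypergraph $\KG^r(n,k)$ has chromatic number $\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil$, by a theorem of Alon, Frankl and Lov\'asz. Azarpendar and Jafari showed that this number does not drop if one keeps only the $k$-sets that are transversal to a partition into parts of size at most $r$. We show that it is enough to keep the $k$-sets whose elements differ pairwise by at least $r$. More generally, we determine the chromatic number of the almost $s$-stable Kneser hypergraphs for all $r$ and $s$, and that of the transversal hypergraph for every partition. Both follow from a bound for arbitrary set families, which proves a conjecture of Daneshpajouh. Ziegler, and Alon, Drewnowski and \L uczak, conjectured that the differences may even be measured on a cycle. We disprove this: for $r=3$, $k\ge22$ and $n=3k+6$, the chromatic number is $4$ and not $5$. On the other hand, when $r$ is a prime power, we prove their conjecture whenever $r-1$ does not divide $n-k$, and we prove it for all $n\ge rk$ if $r$-stable is relaxed to $(r-1)$-stable. The lower bounds come from the connectivity of a complex of chains of shifted permutations.
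\end{abstract}

\section{Introduction}

For a family $\F$ of non-empty subsets of $[n]=\{1,\dots,n\}$ and an integer $r\ge2$, the hypergraph $\KG^r(\F)$ has $\F$ as its vertex set, and its edges are the sets of $r$ pairwise disjoint members. If $\F$ consists of all $k$-subsets, we write $\KG^r(n,k)$. Lov\'asz \cite{L} for $r=2$, and Alon, Frankl and Lov\'asz \cite{AFL} in general, proved that
\begin{equation}\label{afl}
\chi(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil\qquad(n\ge rk).
\end{equation}
Given a partition $\mathcal P=\{P_1,\dots,P_l\}$ of $[n]$, let $\KG^r(n,k,\mathcal P)$ be the subhypergraph induced by the $k$-sets that meet every part at most once. Alishahi and Hajiabolhassan \cite{AH} computed its chromatic number for $r=2$. Confirming a conjecture of Aslam, Chen, Coldren, Frick and Setiabrata \cite{A+}, Azarpendar and Jafari \cite{AJ} proved that \eqref{afl} holds for this subhypergraph when all $|P_i|\le r$. They extended this to general families in \cite{AJ2}.

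A set $A\subseteq[n]$ is \emph{almost $s$-stable} if $|a-b|\ge s$ for all distinct $a,b\in A$. It is \emph{$s$-stable} if moreover $|a-b|\le n-s$ for all such $a,b$. The subscripts $\alm s$ and $\stab s$ denote restriction to these sets. If the parts of $\mathcal P$ are intervals of length at most $r$, then an almost $r$-stable set meets each part at most once. So \eqref{afl} for the almost $r$-stable sets would imply the theorem of \cite{AJ}, and \eqref{afl} for the $r$-stable sets would imply both.

The last statement is a conjecture of Ziegler \cite{Z} and of Alon, Drewnowski and \L uczak \cite{ADL}. It holds for $r=2$ by Schrijver \cite{S}, and for powers of $2$ by \cite{ADL}. Meunier \cite{M} conjectured more generally that
\begin{equation}\label{meu}
\chi(\KG^r(n,k)_{\stab s})=\left\lceil\frac{n-\max\{r,s\}(k-1)}{r-1}\right\rceil\qquad(n\ge\max\{r,s\}k).
\end{equation}
Frick \cite{F} proved \eqref{meu} for $s=2$, and for prime powers $r>6s-6$. For $s>r$ see \cite{C1,CPZ,D2,DO}. For almost stable sets, the right side of \eqref{meu} was shown to be the chromatic number by Meunier \cite{M} when $s\le2^{\mu(r)}$, where $\mu(r)$ counts the prime factors of $r$ with multiplicity, and by Chen \cite{C2} when $r=2$. Jafari \cite{J} adapted Chen's method to general families, and obtained bounds in terms of the following parameter of Abyazi Sani and Alishahi \cite{AA}.

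Call a list of possibly empty sets \emph{equitable} if their sizes differ by at most one. The \emph{equitable colorability defect} $\ecd^s(\F)$ is the least number of elements that must be removed from $[n]$ so that the rest has an equitable partition into $s$ sets, none of which contains a member of $\F$. For the family of all $k$-subsets it equals $\max\{0,n-s(k-1)\}$. Our first result is the following.

\begin{theorem}\label{main}
For all integers $s\ge r\ge2$ and every family $\F$ of non-empty subsets of $[n]$,
$$\chi(\KG^r(\F_{\alm s}))\ge\left\lceil\frac{\ecd^s(\F)}{r-1}\right\rceil.$$
\end{theorem}

The case $s=r$, with the smaller non-equitable defect of K\v r\'\i\v z \cite{K}, was conjectured by Daneshpajouh \cite{D1}. The theorem gives two exact formulas. The second is the theorem of \cite{AJ} with no hypothesis on the sizes of the parts.

\begin{corollary}\label{almost}
If $r\ge2$, $s\ge1$ and $n\ge\max\{r,s\}k$, then
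$$\chi(\KG^r(n,k)_{\alm s})=\left\lceil\frac{n-\max\{r,s\}(k-1)}{r-1}\right\rceil.$$
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem \ref{main} with $\max\{r,s\}$ in place of $s$. For $s\le r$ the upper bound follows from \eqref{afl}. For $s>r$, the least element of a vertex lies in $[n-s(k-1)]$. Cut this interval into blocks of size at most $r-1$, and color each vertex by the block of its least element.
\end{proof}

\begin{corollary}\label{part}
Let $r\ge2$, and let $\mathcal P$ be a partition of $[n]$ into $l\ge k$ non-empty parts with $|P_1|\ge\dots\ge|P_l|$. Put $M=\sum_{i<k}\max\{|P_i|,r\}$. Then
$$\chi(\KG^r(n,k,\mathcal P))=\max\left\{1,\left\lceil\frac{n-M}{r-1}\right\rceil\right\}.$$
\end{corollary}

\begin{proof}
Let $s=\max\{|P_k|,r\}$, and shrink every part of size more than $s$ to size $s$. The number $n'$ of remaining elements satisfies $n'-s(k-1)=n-M$. Relabel them so that the parts are intervals. Every almost $s$-stable $k$-subset of $[n']$ is then a vertex, and Theorem \ref{main} gives the lower bound.

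For the upper bound, choose $Y\supseteq P_1\cup\dots\cup P_{k-1}$ of size $\min\{n,M+r-1\}$. Any $r$ disjoint vertices inside $Y$ would cover at most
$$\sum_{i<k}\min\{|P_i|,r\}+M+r-1-\sum_{i<k}|P_i|=rk-1$$
elements, which is impossible. So the vertices inside $Y$ may share one color. Cut $[n]\setminus Y$ into as few blocks of size at most $r-1$ as possible, and color every other vertex by a block that it meets.
\end{proof}

It is natural to try to pass from the path to the cycle in Corollary \ref{almost}. This cannot be done.

\begin{theorem}\label{counter}
If $k\ge22$ and $n=3k+6$, then $\chi(\KG^3(n,k)_{\stab3})=4$, while $\chi(\KG^3(n,k))=5$. Hence the conjecture of Ziegler and of Alon, Drewnowski and \L uczak is false, and so is \eqref{meu}.
\end{theorem}

The counterexample in \cite{D1} concerns an extension of the conjecture to arbitrary families, and leaves the conjecture itself open. Our last result shows that the failure is slight. Write $r=2^aq_1\cdots q_j$, where $q_1<\dots<q_j$ are powers of distinct odd primes, and put
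$$\lambda(r)=1+q_1+q_1q_2+\dots+q_1\cdots q_{j-1}.$$
Thus $\lambda(r)=0$ if $j=0$ (the sum is empty), $\lambda(r)=1$ if $j=1$, and $\lambda(r)<3r/10$ if $j\ge2$.

\begin{theorem}\label{stable}
Let $r\ge2$ and $n\ge rk$.
\begin{enumerate}
\item Formula \eqref{meu} holds for all $1\le s\le r-\lambda(r)$.
\item We have $\chi(\KG^r(n,k)_{\stab r})\ge\left\lceil\frac{n-r(k-1)-\lambda(r)}{r-1}\right\rceil$.
\item If $r\le q\le s$ for some prime power $q$, and $n\ge sk$, then $\chi(\KG^r(n,k)_{\stab s})\ge\left\lceil\frac{n-s(k-1)-1}{r-1}\right\rceil$.
\end{enumerate}
\end{theorem}

In particular, suppose that $r$ has at most one odd prime divisor. Then \eqref{meu} holds for every $s<r$, and it holds for $s=r$ unless $r-1$ divides $n-k$. By Theorem \ref{counter}, neither restriction can be dropped when $r=3$. For $r=2$ and $s=3$, part 3 is due to Daneshpajouh and Oszt\'enyi \cite{DO}.

\section{Proof of Theorem \ref{main}}

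We use the following form of Dold's theorem \cite{Do}, which for prime powers is due to Volovikov \cite{V}. Throughout, $(-1)$-connected means non-empty, and every space is $c$-connected for $c\le-2$.

\begin{theorem}\label{dold}
Let $p$ be a prime and $G=(\Z_p)^a$. Let $X$ and $Y$ be finite $G$-complexes such that no point of $Y$ is fixed by all of $G$. If $X$ is $N$-connected and $\dim Y\le N$, then there is no $G$-equivariant map $X\to Y$.
\end{theorem}

We recall the standard argument. Given such a map $f$, we may assume that $N\ge0$ and that $Y$ is connected. By Borel's localization theorem, $H^*(BG;\mathbb F_p)\to H^*_G(Y;\mathbb F_p)$ is not injective. So in the spectral sequence of the Borel construction of $Y$, there is a first non-zero differential into the bottom row, say $d_jx=b\ne0$, and $2\le j\le N+1$. In the spectral sequence for $X$, rows $1,\dots,N$ vanish. Hence $f^*x=0$ while $f^*b\ne0$, a contradiction.

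We now define the complex to which this is applied. Fix $s\ge1$. For $h\in\Z$, let $Q_h$ be the set of vectors $\phi\in\Z^s$ whose entries are $h+1,\dots,h+s$ in some order. We call $h=h(\phi)$ the \emph{level} of $\phi$. Order $\Z^s$, and with it $Q=\bigcup_hQ_h$, coordinatewise. Comparing the sums of the entries shows that $\phi<\psi$ in $Q$ implies $h(\phi)<h(\psi)$. For an integer $a$, the vector $\phi+a$ is obtained by adding $a$ to every entry.

For $D\ge1$, let $K_s(D)$ be the simplicial complex with vertex set $Q_0\cup\dots\cup Q_{D-1}$ whose faces are the chains
$$\phi^0<\phi^1<\dots<\phi^l\quad\text{with}\quad\phi^l\le\phi^0+D.$$
The symmetric group $S_s$ acts on it by permuting the coordinates. The following theorem is proved in Section \ref{sconn}.

\begin{theorem}\label{conn}
The complex $K_s(D)$ is $(D-2)$-connected.
\end{theorem}

The next lemma turns a point of this complex into $s$ disjoint almost $s$-stable sets. The \emph{span} of a non-empty set $A$ is $\max A-\min A$.

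\begin{lemma}\label{sets}
Let $n\ge1$. There are continuous functions $w_{i,y}\ge0$ on $K_s(D)$, for $i\in[s]$ and $y\in[n]$, such that $S_s$ permutes them through the index $i$, and such that for every point $z$ the sets $X_i(z)=\{y:w_{i,y}(z)>0\}$ have the following properties.
\begin{enumerate}
\item The sets $X_1(z),\dots,X_s(z)$ are pairwise disjoint.
\item There are almost $s$-stable sets $A_i\subseteq X_i(z)$ such that $A_1,\dots,A_s$ is equitable and $\sum_i|A_i|\ge n-D+1$.
\item If $|A_i|\ge k\ge1$, then the first $k$ elements of $A_i$ have span at most $s(k-1)+D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\sum_{j=0}^l\mu_j\phi^j$, with $\phi^0<\dots<\phi^l$ and all $\mu_j>0$. For integers $a$ and $y$, put
$$F_i(a)=\sum_{j:\ \phi^j_i\le a}\mu_j,\qquad\theta(y)=\frac y{n+1}.$$
As a function of $z$, the number $F_i(a)$ is linear on each simplex, and so continuous. Define
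$$w_{i,y}(z)=\sum_{a\equiv y\ (\mathrm{mod}\ s)}\max\bigl\{0,\ \min\{F_i(a)-\theta(y),\ \theta(y)-F_i(a-1)\}\bigr\}.$$
Only the terms with $1\le a\le D+s-1$ can be non-zero. We have $y\in X_i(z)$ if and only if
\begin{equation}\label{phase}
F_i(a-1)<\theta(y)<F_i(a)\quad\text{for some }a\equiv y\pmod s.
\end{equation}

Given $y\in[n]$, let $j$ be the least index with $\mu_0+\dots+\mu_j\ge\theta(y)$. Since $\phi^0_i\le\dots\le\phi^l_i$, condition \eqref{phase} forces $\phi^j_i=a$. The entries of $\phi^j$ are distinct modulo $s$, so this happens for at most one $i$. This proves 1.

Now fix $i$. For each integer $x\ge0$ with $\phi^l_i+sx\le n$, let $a_x$ be the least $a\ge1$ with $F_i(a)>\theta(a+sx)$. The value $a=\phi^l_i$ qualifies, and no $a<\phi^0_i$ does, so $\phi^0_i\le a_x\le\phi^l_i$. Put $y_x=a_x+sx\in[n]$. By the minimality of $a_x$, or because $F_i(0)=0$ if $a_x=1$,
$$F_i(a_x-1)\le\theta(y_x-1)<\theta(y_x)<F_i(a_x).$$
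Thus $y_x\in X_i(z)$. The condition defining $a_x$ gets stronger as $x$ grows, so $a_{x+1}\ge a_x$. Hence the set $A_i$ of all the $y_x$ is almost $s$-stable. Also
$$y_{k-1}-y_0\le s(k-1)+\phi^l_i-\phi^0_i\le s(k-1)+D,$$
which proves 3.

Finally, let $h=h(\phi^l)\le D-1$. The size of $A_i$ is the number of integers in $[h+1,n]$ congruent to $\phi^l_i$ modulo $s$. As $i$ varies, each residue occurs once. This proves 2.
\end{proof}

Let $\G$ be a family of non-empty subsets of $[n]$, and let $c:\G\to[t]$ be a proper coloring of $\KG^r(\G)$. For $z\in K_s(D)$, define an $s\times t$ matrix $g(z)$ by
\begin{equation}\label{matrix}
g_{ij}(z)=\sum_{A\in\G,\ c(A)=j}\ \prod_{y\in A}w_{i,y}(z).
\end{equation}
The map $g$ is continuous, and it is equivariant when $S_s$ permutes the rows. The entry $g_{ij}(z)$ is positive exactly when $X_i(z)$ contains a member of $\G$ of color $j$. Since the sets $X_i(z)$ are disjoint, \emph{each column has at most $r-1$ non-zero entries}.

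\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be a proper coloring of $\KG^r(\F_{\alm s})$ with colors from $[t]$. We must show that $\ecd^s(\F)\le(r-1)t$. If $t=0$, then $\F_{\alm s}$ is empty, and the residue classes modulo $s$ show that $\ecd^s(\F)=0$. So let $t\ge1$.

\medskip\noindent\textbf{Case 1: $s=r=p$ is a prime.} Suppose that $\ecd^p(\F)\ge D:=(p-1)t+1$. Form the matrices \eqref{matrix} on $K_p(D)$, with $\G=\F_{\alm p}$. For each $z$, the sets $A_i$ of Lemma \ref{sets} are equitable and miss at most $D-1$ elements. So one of them contains a member of $\F$, and this member is almost $p$-stable. Hence $g(z)\ne0$.

Divide $g(z)$ by the sum of its entries. Every column has a zero entry, so we obtain a $\Z_p$-equivariant map from $K_p(D)$ to the join of $t$ copies of $\partial\Delta^{p-1}$. This join has no fixed point, and its dimension is $(p-1)t-1=D-2$. This contradicts Theorems \ref{dold} and \ref{conn}.

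\medskip\noindent\textbf{Case 2: $s=r=r_1r_2$ with $r_1,r_2\ge2$.} We use the product argument of \cite{AFL,K}, in the forms given to it in \cite{AA} and \cite{ADL,M}. By induction, the theorem holds for $(r_1,r_1)$ and $(r_2,r_2)$. For $B\subseteq[n]$, let $\F[B]$ be the family of members of $\F$ contained in $B$, where $B$ is identified with $[\,|B|\,]$ in increasing order. Put
$$\mathcal T=\{B\subseteq[n]:\ecd^{r_2}(\F[B])>(r_2-1)t\}.$$
Let $B\in\mathcal T$ be almost $r_1$-stable. A set that is almost $r_2$-stable in $B$ is almost $r$-stable in $[n]$. So, by the theorem for $r_2$, the set $B$ contains $r_2$ disjoint members of $\F_{\alm r}$ of one color. Give $B$ such a color. This is a proper coloring of $\KG^{r_1}(\mathcal T_{\alm{r_1}})$, because $c$ is proper. Hence $\ecd^{r_1}(\mathcal T)\le(r_1-1)t$.

It follows that there are disjoint equitable sets $B_1,\dots,B_{r_1}\notin\mathcal T$ that miss at most $(r_1-1)t$ elements. From each $B_i$ we can remove exactly $\min\{|B_i|,(r_2-1)t\}$ elements and split the rest equitably into $r_2$ sets that contain no member of $\F$. Indeed, if fewer removals suffice, we keep removing an element from a largest part. For some $N$, each of the $r_1$ remainders has size $N$ or $N+1$. So each of the $r$ parts has size $\lfloor N/r_2\rfloor$ or $\lfloor N/r_2\rfloor+1$. Therefore
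$$\ecd^r(\F)\le(r_1-1)t+r_1(r_2-1)t=(r-1)t.$$

\medskip\noindent\textbf{Case 3: $s>r$.} We pad the family in the standard way. Append $(s-r)t$ new elements to $[n]$, and let $\F'$ consist of $\F$ and the new singletons. Then $\ecd^s(\F')=\ecd^s(\F)+(s-r)t$. Extend $c$ by giving each color to $s-r$ of the new singletons. A color class now has at most $(r-1)+(s-r)=s-1$ pairwise disjoint members. So we have a proper coloring of $\KG^s(\F'_{\alm s})$, and the first two cases give $\ecd^s(\F')\le(s-1)t$. Hence $\ecd^s(\F)\le(r-1)t$.
\end{proof}

\section{Proof of Theorem \ref{stable}}

So far we have not used the bound on the span in Lemma \ref{sets}. An almost $s$-stable subset of $[n]$ with at least two elements is $s$-stable exactly when its span is at most $n-s$. The next lemma comes within one of this.

\begin{lemma}\label{span}
Let $2\le r\le q\le s$, where $q$ is a prime power, and let $n\ge sk$. Let $\G$ be the family of almost $s$-stable $k$-subsets of $[n]$ with span at most $n-s+1$. Then $(r-1)\chi(\KG^r(\G))\ge n-s(k-1)$.
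\end{lemma}

\begin{proof}
Take a proper $t$-coloring, put $D=n-sk+1$, and form the matrices \eqref{matrix} on $K_s(D)$. The sets $A_i$ of Lemma \ref{sets} are equitable and have total size at least $sk$, so each has at least $k$ elements. Since $s(k-1)+D=n-s+1$, the first $k$ elements of $A_i$ form a member of $\G$. Thus every row of $g(z)$ is non-zero.

Divide each row by its sum. We obtain an $S_s$-equivariant map from $K_s(D)$ to the subcomplex $Y$ of $(\Delta^{t-1})^s$ formed by the matrices with at most $r-1$ non-zero entries in each column. Clearly $\dim Y\le(r-1)t-s$.

Write $q=p^a$, and let $G=(\Z_p)^a$ act regularly on the first $q$ indices and fix the others. A matrix fixed by $G$ has $q\ge r$ equal non-zero rows, so it is not in $Y$. Theorems \ref{dold} and \ref{conn} now give $(r-1)t-s\ge D-1$, which is the claim.
\end{proof}

Let $H(r,\lambda)$ denote the following statement. For all $k,t\ge1$ and $n=rk+(r-1)(t-1)$, every $t$-coloring of the $k$-subsets of $[n]$ admits $r$ pairwise disjoint sets of one color that are almost $r$-stable and have span at most $n-r+\lambda$.

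Lemma \ref{span} with $r=s=q$ gives $H(q,1)$ for every prime power $q$. Schrijver's theorem \cite{S}, that $\chi(\KG^2(n,k)_{\stab2})=n-2k+2$ for $n\ge2k$, gives $H(2,0)$. The case $\lambda_1=\lambda_2=0$ of the next lemma is from \cite{ADL}.

\begin{lemma}\label{product}
The statements $H(r_1,\lambda_1)$ and $H(r_2,\lambda_2)$ imply $H(r_1r_2,\lambda_1+r_1\lambda_2)$.
\end{lemma}

\begin{proof}
Let $r=r_1r_2$ and $N=r_2k+(r_2-1)(t-1)$, so that $n=r_1N+(r_1-1)(t-1)$. Inside each $N$-subset $B$ of $[n]$, identified with $[N]$ in increasing order, choose $r_2$ sets as in $H(r_2,\lambda_2)$, and give $B$ their color. By $H(r_1,\lambda_1)$, there are $r_1$ disjoint almost $r_1$-stable $N$-sets of one color, each of span at most $n-r_1+\lambda_1$. The $r$ sets chosen inside them are disjoint, almost $r$-stable and of one color.

If $A$ is one of the sets chosen in $B$, then at least $r_2-1-\lambda_2$ elements of $B$ lie outside $[\min A,\max A]$. Each of them accounts for at least $r_1$ of the span of $B$. So the span of $A$ is at most
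$$n-r_1+\lambda_1-r_1(r_2-1-\lambda_2)=n-r+\lambda_1+r_1\lambda_2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Lemma \ref{product} gives $H(2^a,0)$ for $a\ge1$. Multiplying successively by $q_j,\dots,q_1$, each time in the role of $r_1$, we get $H(r,\lambda(r))$. Below, $n_0$ stands for $rk+(r-1)(t-1)$.

For part 1, let $t\ge1$ be one less than the right side of \eqref{afl}. Then $n_0\le n$. Given a $t$-coloring of the $s$-stable $k$-sets, extend it arbitrarily to all $k$-sets, and apply $H(r,\lambda(r))$ inside $[n_0]$. The resulting sets have span at most $n_0-r+\lambda(r)\le n-s$, so they are $s$-stable in $[n]$. Thus the coloring is not proper. The upper bound follows from \eqref{afl}.

For part 2, let $t$ be one less than the claimed bound. The hypergraph has a vertex, so we may assume that $t\ge1$. Now $n_0\le n-\lambda(r)$, and the same argument gives sets of span at most $n-r$.

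For part 3 with $n>sk$, apply Lemma \ref{span} to $[n-1]$. The members of $\G$ are then $s$-stable in $[n]$. If $n=sk$, the residue classes modulo $s$ are $s$ disjoint vertices, so at least $s/(r-1)$ colors are needed.
\end{proof}

\section{Proof of Theorem \ref{counter}}

The coloring below comes from a circular necklace with blocks of types $1,2,3,1,2,3$, which three thieves cannot divide fairly with six cuts. For the connection between Kneser colorings and fair division, see Haviv \cite{H}.

\begin{proof}
The value $5$ is given by \eqref{afl}, and the lower bound $4$ by Theorem \ref{stable}. It remains to find a proper $4$-coloring. We have $n\ge72$ and $3\mid n$, and we view $[n]$ as a cycle. Put
$$B_j=\{12j-9,\ 12j-6,\ 12j-3,\ 12j\}\quad(1\le j\le6),\qquad T_j=B_j\cup B_{j+3}\quad(1\le j\le3).$$
Color a $3$-stable $k$-set $A$ with the least $j$ such that $|A\cap T_j|\ge3$, and with color $4$ if there is no such $j$. Since $|T_j|=8$, no three disjoint sets share one of the first three colors.

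Suppose that $A_0,A_1,A_2$ are disjoint vertices of color $4$. They miss exactly six elements, which we call \emph{holes}. The \emph{owner} of any other element is the index $v\in\Z_3$ of the set containing it. By stability, three cyclically consecutive non-holes have three different owners. Therefore:
\begin{quote}
$(*)$ If none of $y,y+1,y+2,y+3$ is a hole, then $y$ and $y+3$ have the same owner.
\end{quote}
No set owns three elements of $B_j$. So by $(*)$, each of the six disjoint intervals $[12j-9,12j]$ contains a hole $h_j$, and these are all the holes. From now on the indices $j$ are taken modulo $6$.

By $(*)$ again, the multiples of $3$ on the open arc from $h_j$ to $h_{j+1}$ have a common owner. At least three elements of $B_j$ are not holes, and they do not all have the same owner. So $B_j$ has elements on both sides of $h_j$. In particular each arc contains a multiple of $3$, and we call its owner $v_j$. It also follows that $v_{j-1}\ne v_j$, and that the set of owners occurring in $B_j$ is exactly $E_j=\{v_{j-1},v_j\}$.

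At least six elements of $T_j$ are not holes, and each set owns at most two of them. So all three owners occur in $T_j$, that is,
\begin{equation}\label{opp}
E_j\ne E_{j+3}\quad\text{for all }j.
\end{equation}

Thus $v_0,v_1,\dots,v_6=v_0$ is a closed walk on the triangle $\Z_3$ in which opposite steps use different edges. We show that there is no such walk. Lift it to a walk on $\Z$ with steps $\pm1$. The total displacement is even and divisible by $3$, so it is $\pm6$ or $0$. If it is $\pm6$, then $E_1=E_4$, contrary to \eqref{opp}.

If it is $0$, then the lifted walk uses each edge of $\Z$ an even number of times. No edge is used four or more times, because any four of the six steps include two opposite ones. So three edges are used twice each, and up to a cyclic shift the walk is
$$a,\ a+1,\ a+2,\ a+3,\ a+2,\ a+1,\ a.$$
Its second and fifth steps use the same edge. This contradicts \eqref{opp}, so the coloring is proper.
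\end{proof}

\section{Proof of Theorem \ref{conn}}\label{sconn}

We identify a finite poset with its order complex. We use two standard facts, see \cite{B}. First, the union of two $c$-connected complexes is $c$-connected if their intersection is $(c-1)$-connected. Second, for $c_1,c_2\ge-2$, the join of a $c_1$-connected and a $c_2$-connected complex is $(c_1+c_2+2)$-connected.

For $\phi\in Q$, let $\pos(\phi)=\phi_1-h(\phi)\in[s]$ be the rank of the first entry among all the entries. It does not change when an integer is added to $\phi$. We will filter $K_s(D)$ by this number.

Fix $2\le m\le s$, and put $Q'=\{\psi\in Q:\pos(\psi)<m\}$. For $U\in\Z^s$, let $h'(U)$ be the largest level of an element $\psi\in Q'$ with $\psi\le U$. This is well defined, since all elements of sufficiently low level are below $U$. We write $e_1,\dots,e_s$ for the standard basis of $\Z^s$.

\begin{lemma}\label{box}
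Let $\phi\in Q$ with $\pos(\phi)=m$. For every $U\in\Z^s$ with $U\ge\phi$, the poset
$$J(U)=\{\psi\in Q':\phi<\psi\le U\}$$
is $(h'(U)-h(\phi)-2)$-connected.
\end{lemma}

\begin{proof}
We use induction on $\sum_i(U_i-\phi_i)$. Put $h=h'(U)$. If $h\le h(\phi)$, there is nothing to prove, so let $h>h(\phi)$.

Every element of $Q'$ below $U$ has all its entries at most $h+s$, and its first entry at most $h+m-1$. The same is true of $\phi$. Lowering the entries of $U$ that exceed these bounds therefore changes neither $J(U)$ nor $h'(U)$, and it keeps $U\ge\phi$. So we may assume that
$$U_1\le h+m-1\quad\text{and}\quad U_i\le h+s\ \text{ for all }i.$$
Now every element of $Q_h$ below $U$ belongs to $Q'$. Fix one such element $\eta$. All entries of $U$ lie in $[h+1,h+s]$, because $U\ge\eta$. If they are distinct, then $U=\eta$ is the greatest element of $J(U)$, and $J(U)$ is contractible.

Otherwise $U_i=U_j$ for some $i\ne j$. An element $\psi\le U$ of $Q$ has distinct entries, so it satisfies $\psi_i<U_i$ or $\psi_j<U_j$. Applying this to the top element of a chain, we see that, as simplicial complexes,
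$$J(U)=J(U-e_i)\cup J(U-e_j),\qquad J(U-e_i)\cap J(U-e_j)=J(U-e_i-e_j).$$
Exchanging the entries $i$ and $j$ of $\eta$ gives another element of $Q_h$ below $U$. One of the two elements is below $U-e_i$, and the other is below $U-e_j$. Also $\eta-1\in Q'$ is below $U-e_i-e_j$. Hence
$$h'(U-e_i)=h'(U-e_j)=h,\qquad h'(U-e_i-e_j)\ge h-1.$$

If $\phi_i=U_i$, then $J(U-e_i)$ is empty and $\phi\le U-e_j$. So $J(U)=J(U-e_j)$, and the induction hypothesis applies. The case $\phi_j=U_j$ is symmetric. In the remaining case $\phi\le U-e_i-e_j$. By induction, the two pieces are then $(h-h(\phi)-2)$-connected, and their intersection is $(h-h(\phi)-3)$-connected. The lemma follows.
\end{proof}

\begin{lemma}\label{interval}
Let $\phi<\phi'$ be elements of $Q$ with $\pos(\phi)=\pos(\phi')=m$. Then the poset $\{\psi\in Q':\phi<\psi<\phi'\}$ is $(h(\phi')-h(\phi)-3)$-connected.
\end{lemma}

\begin{proof}
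Since $\phi'\notin Q'$, this poset is $J(\phi')$. As $m\ge2$, there is an index $i$ with $\phi'_i=\phi'_1-1$. Exchange the entries $1$ and $i$ of $\phi'-1$. The result is below $\phi'$, has level $h(\phi')-1$, and has $\pos$ equal to $m-1$. So $h'(\phi')\ge h(\phi')-1$, and Lemma \ref{box} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
We use induction on $s$. The complex $K_1(D)$ is a simplex. For $s\ge2$, let $K^m$ be the subcomplex of $K_s(D)$ induced by the vertices with $\pos\le m$, so that $K^s=K_s(D)$. Deleting the first entry and subtracting $1$ from the others identifies $K^1$ with $K_{s-1}(D)$. So $K^1$ is $(D-2)$-connected. Let $m\ge2$, and assume that $K^{m-1}$ is $(D-2)$-connected.

Let $\sigma=\{\phi^0<\dots<\phi^l\}$ be a non-empty face all of whose vertices have $\pos=m$. Let $L_\sigma$ be the complex of faces $\tau$ of $K^{m-1}$ such that $\sigma\cup\tau$ is a face. A set of vertices is a face of $K_s(D)$ if and only if all its translates by multiples of $D$ together form a chain in $Q$. Moreover, each element of $Q$ has exactly one such translate that is a vertex. Therefore, with $\phi^{l+1}=\phi^0+D$, the complex $L_\sigma$ is isomorphic to the join of the $l+1$ posets
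$$\{\psi\in Q':\phi^j<\psi<\phi^{j+1}\},\qquad0\le j\le l.$$
The differences $h(\phi^{j+1})-h(\phi^j)$ are positive and add up to $D$. By Lemma \ref{interval}, $L_\sigma$ is $(D-l-3)$-connected. The boundary $\partial\sigma$ is $(l-2)$-connected, so $\partial\sigma*L_\sigma$ is $(D-3)$-connected.

The complex $K^m$ is obtained from $K^{m-1}$ by adding the contractible complexes $\sigma*L_\sigma$ one at a time, in order of increasing $|\sigma|$. Each of them meets the part already built in $\partial\sigma*L_\sigma$. So every step preserves $(D-2)$-connectivity, and $K^m$ is $(D-2)$-connected.
\end{proof}

\begin{remark}
We have not determined $\chi(\KG^r(n,k)_{\stab r})$ in all cases. When $r$ is an odd prime power and $r-1$ divides $n-k$, Theorem \ref{stable} and \eqref{afl} leave two possible values. We do not know whether the smaller one occurs for some $r\ge5$. Nor do we know whether $\lambda(r)$ can be replaced by $1$ when $r$ has several odd prime divisors.
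\end{remark}

\end{document}
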